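\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\title[Contractivity for the kinetic Kuramoto equation by averaging]
{An averaging proof of Wasserstein contractivity for the kinetic Kuramoto equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C15, 35B40, 35Q83}
\keywords{Kuramoto model, synchronization, Wasserstein distance, contraction}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrillo, Choi, Ha,
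Kang and Kim on the exponential contraction of Wasserstein $p$-distances along
the kinetic Kuramoto equation. Once a linear damping term is split off, the
remaining nonlinearity acts on differences as a multiple of an average. This
one identity yields both the confinement of the phases and the contraction, for
all $1\le p\le\infty$ and directly for measure valued solutions. It also
improves the decay rate by the factor $\pi/2$, to the optimal value.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the Wasserstein contractivity of the kinetic
Kuramoto equation from a single elementary identity. The equation is the
mean-field limit \cite{La} of Kuramoto's model of synchronization \cite{Ku}. It
governs the distribution $\mu_t$ of oscillators with phase
$\theta\in\bbt:=\bbr/(2\pi\bbz)$ and natural frequency $\Omega\in\bbr$. With
coupling strength $K>0$, the kinetic Kuramoto equation (KKE) reads
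\begin{equation}\label{kke}
\begin{aligned}
&\partial_t\mu+\partial_\theta(\omega[\mu]\mu)=0,\\
&\omega[\mu](\theta,\Omega,t)=\Omega-K\int_{\bbt\times\bbr}
\sin(\theta-\theta_*)\,\mu_t(d\theta_*,d\Omega_*).
\end{aligned}
\end{equation}

Carrillo, Choi, Ha, Kang and Kim \cite[Theorem 5.1]{CCHKK} showed that, for
large $K$, two solutions which start in a half circle and have the same
frequency distribution and mean phase eventually approach each other
exponentially fast in a modified Wasserstein distance $\Wt_p$. Their proof has
two independent parts. A bound on the phase diameter is taken from the particle
model \cite{CHJK} and carried through the mean-field limit. Then $\Wt_p^p$ is
differentiated along smooth solutions and estimated by a nine-case analysis of
signs. Further limits give $p=\infty$ and measure valued data.

Related estimates have been obtained since. For $p=2$, the distance $\Wt_p$ is
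the fibered distance of \cite{MP,Po}, and contractivity for Kuramoto-type
equations is derived from a gradient flow structure in \cite{PP}. For general
$p$, uniform $\ell^p$-stability of particle models is proved in
\cite{HKPZ,CHKM} and then passed to the mean-field limit. The $L^p$ arguments
that we know differentiate the $p$-th power of a norm, and they rest on a
separate diameter estimate, obtained by following the extremal oscillators as in
\cite{CHJK,DB}.

Our argument is as follows. We write $\sin x=x-S(x)$, so that along
characteristics the KKE becomes a linear damping with rate $K$ plus a remainder
$KT$. The difference $T[X]-T[Y]$ is a multiple of an average of the values of
$X-Y$, see \eqref{key}. Averaging increases neither the oscillation nor any
$L^p$-norm. In Duhamel's formula, the first fact confines the phases and the
second gives the contraction. Thus one lemma replaces both parts of the earlier
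proof. No norm or maximum is differentiated, no signs are distinguished, and no
particle or smooth approximation is needed. Besides standard facts on ODEs and
on distribution functions, we use only the inequalities of Jensen, Minkowski and
Gr\"onwall.

Several ingredients are not new. The pseudo-inverse formulation comes from
\cite{CCHKK}, following \cite{LT}. The diameter bound, and the role of
$K\cos\gamma$ as a synchronization rate in an arc of length $\gamma$, are known
for the particle model \cite{CHJK,DB}. Shifting a kernel by a constant when it
acts on functions of mean zero is the Doeblin--Dobrushin device from the theory
of Markov chains \cite{Do}; see \cite{DSBV} for its modern use in contraction
theory. The $L^p$ bound for a symmetric averaging kernel is Schur's test. What we
contribute is the reduction of the whole theorem to \eqref{key}.

The note is organized as follows. Section 2 contains the averaging lemma. In
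Section 3 we put measure valued solutions in Duhamel form. Section 4 bounds the
phase diameter, and Section 5 proves the contraction theorem.

\section{Preliminaries}

Throughout, the frequency distribution $g$ is a compactly supported probability
measure on $\bbr$ with mean zero, and $D_\Omega$ is the diameter of $\spt g$.
This includes the densities considered in \cite{CCHKK}. We label the oscillators
by the points $(\eta,\Omega)$ of the probability space
\[
\cA:=(0,1)\times\spt g,\qquad m:=d\eta\otimes g.
\]
For a bounded Borel function $u$ on $\cA$ we write
\[
\langle u\rangle:=\int u\,dm,\qquad \osc u:=\sup u-\inf u,\qquad
\|u\|_p:=\|u\|_{L^p(m)}.
\]
A star refers to a second label: $u_*=u(\eta_*,\Omega_*)$, and $dm_*$ denotes
integration in $(\eta_*,\Omega_*)$. Finally, we set
\[
S(x):=x-\sin x,\qquad T[X]:=\int S(X-X_*)\,dm_*.
\]

\begin{lemma}\label{avg}
Let $0<\gamma\le\pi$, and let $X,Y$ be bounded Borel functions on $\cA$ with
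$\langle X\rangle=\langle Y\rangle$, $\osc X\le\gamma$ and $\osc Y\le\gamma$.
Then
\begin{align*}
(i)&\quad \|T[X]-T[Y]\|_p\le(1-\cos\gamma)\,\|X-Y\|_p,\qquad 1\le p\le\infty,\\
(ii)&\quad \osc T[X]\le S(\gamma).
\end{align*}
\end{lemma}

\begin{proof}
Put $u:=X-Y$ and consider the difference quotient
\[
w:=\frac{S(X-X_*)-S(Y-Y_*)}{u-u_*}\qquad(w:=0\text{ if }u=u_*).
\]
Since $S$ is odd and increasing, $w$ is symmetric in the two labels and
nonnegative. Let $\lambda>0$ be any upper bound for $w$. Since
$\langle u\rangle=0$,
\begin{equation}\label{key}
T[X]-T[Y]=\int w\,(u-u_*)\,dm_*=\int\big(w\,u+(\lambda-w)\,u_*\big)\,dm_*.
\end{equation}
The weights $w$ and $\lambda-w$ are nonnegative and add up to $\lambda$. Hence
the right-hand side is $\lambda$ times an average of values of $u$.

(i) By the mean value theorem we may take $\lambda=1-\cos\gamma$. The case
$p=\infty$ is immediate from \eqref{key}. For $p<\infty$, Jensen's inequality
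and the symmetry of $w$ give
\[
\|T[X]-T[Y]\|_p^p\le\lambda^{p-1}\iint\big(w\,|u|^p+(\lambda-w)\,|u_*|^p\big)
\,dm_*\,dm=\lambda^p\|u\|_p^p.
\]

(ii) Choose $Y\equiv\langle X\rangle$, so that $T[Y]=0$. The nonzero values of
$w$ are now of the form $S(x)/x$ with $0<x\le\gamma$. As $S$ is convex on
$[0,\pi]$ and $S(0)=0$, we may take $\lambda=S(\gamma)/\gamma$. By \eqref{key},
$T[X]$ lies between $\lambda\inf u$ and $\lambda\sup u$. Therefore
$\osc T[X]\le\lambda\gamma=S(\gamma)$.
\end{proof}

\section{Measure valued solutions}

\subsection{Framework}
We adopt the notions of solution and distance of \cite{CCHKK}, and write
$\langle\mu,h\rangle$ for $\int h\,d\mu$. Initial data are always probability
measures on $\bbt\times\bbr$ with $\Omega$-marginal $g$.

\begin{definition}
A weakly continuous family $(\mu_t)_{t\ge0}$ of finite nonnegative measures on
$\bbt\times\bbr$ is a measure valued solution of \eqref{kke} if
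\begin{equation}\label{weak}
\langle\mu_t,h(\cdot,\cdot,t)\rangle-\langle\mu_0,h(\cdot,\cdot,0)\rangle
=\int_0^t\langle\mu_s,\partial_sh+\omega[\mu]\,\partial_\theta h\rangle\,ds
\end{equation}
for all $t>0$ and all compactly supported $h\in C^1(\bbt\times\bbr\times[0,t])$.
\end{definition}

Test functions $h=h(\Omega)$ show that every $\mu_t$ has $\Omega$-marginal $g$.
In particular the $\mu_t$ are supported in a fixed compact set, so
$\omega[\mu]$ and its derivatives in $(\theta,\Omega)$ are jointly continuous.

Identify $\bbt$ with $[0,2\pi)$, and let $D_\theta(\mu)$ be the diameter of the
$\theta$-projection of $\spt\mu$. Disintegrate
$\mu=\mu^\Omega(d\theta)\,g(d\Omega)$, with each probability measure
$\mu^\Omega$ carried by this projection, and define the pseudo-inverse
\[
\phi_\mu(\eta,\Omega):=\inf\{\theta:\mu^\Omega([0,\theta])>\eta\},\qquad
(\eta,\Omega)\in\cA.
\]
This is a Borel function, and $\phi_\mu(\cdot,\Omega)$ is, up to null sets, the
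only nondecreasing function on $(0,1)$ with law $\mu^\Omega$. The modified
Wasserstein distance is
\[
\Wt_p(\mu,\nu):=\|\phi_\mu-\phi_\nu\|_p,\qquad 1\le p\le\infty.
\]
If $g$ has a density, the substitution $\eta\mapsto g(\Omega)\eta$ turns this
into the definition in \cite[Section 5.2]{CCHKK}.

\subsection{Duhamel formulation of the KKE}
The next lemma is the usual method of characteristics.

\begin{lemma}\label{lag}
Let $\mu$ be a measure valued solution with $\langle\mu_0,\theta\rangle=\pi$.
There are bounded Borel functions $X_t$ on $\cA$, Lipschitz in $t\ge0$ uniformly
on $\cA$, such that $\osc X_0\le D_\theta(\mu_0)$, $\langle X_t\rangle=\pi$, and
\begin{equation}\label{duh}
e^{Kt}(X_t-\pi)=e^{Ks}(X_s-\pi)+\int_s^te^{Kr}\big(\Omega+K\,T[X_r]\big)\,dr,
\qquad 0\le s\le t.
\end{equation}
Whenever $\osc X_t<\pi$, we have $X_t=\phi_{\mu_t}$ a.e.\ and
$D_\theta(\mu_t)\le\osc X_t$.
\end{lemma}

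\begin{proof}
Let $\Theta_{t,s}(\theta,\Omega)$ be the flow on $\bbr$ of
$\dot\theta=\omega[\mu](\theta,\Omega,t)$ from time $s$ to time $t$. It is
$C^1$, increasing in $\theta$, and commutes with translation by $2\pi$. For
$\zeta\in C_c^1(\bbt\times\bbr)$, the function
$h(\theta,\Omega,s):=\zeta(\Theta_{t,s}(\theta,\Omega),\Omega)$ satisfies
$\partial_sh+\omega[\mu]\partial_\theta h=0$. By \eqref{weak}, $\mu_t$ is
therefore the image of $\mu_0$ under the flow. Set
\[
X_t:=\Theta_{t,0}(\phi_{\mu_0},\Omega).
\]
Then $\osc X_0\le D_\theta(\mu_0)$, and $(X_t\bmod2\pi,\Omega)$ has law $\mu_t$
under $m$. Hence
\[
\partial_tX=\Omega-K\int\sin(X-X_*)\,dm_*.
\]
The right-hand side is bounded, and it has mean zero because $g$ is centered and
the sine is odd. This gives the Lipschitz bound and $\langle X_t\rangle=\pi$.
The equation now reads $\partial_tX+K(X-\pi)=\Omega+K\,T[X]$, which integrates
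to \eqref{duh}.

If $\osc X_t<\pi$, then $X_t$ takes values in a compact subset of $(0,2\pi)$, so
no reduction modulo $2\pi$ occurs. Thus $D_\theta(\mu_t)\le\osc X_t$. Moreover,
for $g$-a.e.\ $\Omega$, the function $X_t(\cdot,\Omega)$ is nondecreasing with
law $\mu_t^\Omega$, so it is the pseudo-inverse.
\end{proof}

\section{Asymptotic synchronization estimate}

Assume $K>D_\Omega$ and set
\[
D^\infty:=\arcsin\frac{D_\Omega}{K}\in\Big[0,\frac\pi2\Big).
\]
We compare the phase diameter with the solution of the two-oscillator equation
\begin{equation}\label{adler}
\dot\gamma=D_\Omega-K\sin\gamma,\qquad
\gamma(0)=\gamma_0\in(D^\infty,\pi-D^\infty).
\end{equation}
The right-hand side is negative on this interval and vanishes at its ends, so
$\gamma(t)$ decreases to $D^\infty$.

\begin{lemma}\label{trap}
In the setting of Lemma \ref{lag}, suppose that $D_\theta(\mu_0)<\gamma_0$. Then
$\osc X_t<\gamma(t)$ for all $t\ge0$.
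\end{lemma}

\begin{proof}
Otherwise, by continuity, there is a first time $t>0$ with
$\osc X_t=\gamma(t)$. Take the oscillation in \eqref{duh} with $s=0$, and apply
Lemma \ref{avg}(ii) for $r\in[0,t]$. Since
$D_\Omega+KS(\gamma)=\dot\gamma+K\gamma$, we obtain
\[
e^{Kt}\osc X_t<\gamma_0+\int_0^te^{Kr}\big(D_\Omega+KS(\gamma(r))\big)\,dr
=e^{Kt}\gamma(t),
\]
a contradiction.
\end{proof}

\begin{remark}
For identical oscillators, $D_\Omega=0$ and
$\tan(\gamma(t)/2)=e^{-Kt}\tan(\gamma_0/2)$. So if $D_\theta(\mu_0)<\pi$, then
$\mu_t$ converges exponentially to the Dirac mass at $(\pi,0)$. This recovers
the complete synchronization result \cite[Theorem 4.1]{CCHKK}.
\end{remark}

\section{Stability estimate of the KKE}

We first prove an estimate that is valid from time zero.

\begin{proposition}\label{stab}
Let $K>D_\Omega$ and let $\gamma$ solve \eqref{adler}. Let $\mu,\nu$ be measure
valued solutions with
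\[
\langle\mu_0,\theta\rangle=\langle\nu_0,\theta\rangle=\pi,\qquad
\max\{D_\theta(\mu_0),D_\theta(\nu_0)\}<\gamma_0.
\]
Then, for $1\le p\le\infty$ and $0\le s\le t$,
\begin{equation}\label{main}
\Wt_p(\mu_t,\nu_t)\le\exp\Big(-K\int_s^t\cos\gamma(r)\,dr\Big)\,
\Wt_p(\mu_s,\nu_s).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be given by Lemma \ref{lag} for $\mu$ and $\nu$. By Lemma
\ref{trap}, $X_t$ and $Y_t$ have oscillation less than $\gamma(t)<\pi$. Hence
\[
y(t):=e^{Kt}\|X_t-Y_t\|_p=e^{Kt}\,\Wt_p(\mu_t,\nu_t),
\]
and $y$ is continuous. Subtract the formulas \eqref{duh} for $X$ and $Y$. The
frequencies cancel, and Minkowski's inequality with Lemma \ref{avg}(i) gives
\[
y(t)\le y(s)+K\int_s^t\big(1-\cos\gamma(r)\big)\,y(r)\,dr.
\]
Gr\"onwall's inequality yields \eqref{main}.
\end{proof}

The theorem of Carrillo, Choi, Ha, Kang and Kim follows at once.

\begin{theorem}[{\cite[Theorem 5.1]{CCHKK}}]\label{thm}
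Let $\mu,\nu$ be measure valued solutions of \eqref{kke} with the same frequency
distribution $g$, and assume that
\begin{align*}
(i)&\quad 0<D_\theta(\nu_0)\le D_\theta(\mu_0)<\pi,\qquad
\langle\mu_0,\theta\rangle=\langle\nu_0,\theta\rangle=\pi,\\
(ii)&\quad K>D_\Omega\max\Big\{\frac1{\sin D_\theta(\mu_0)},
\frac1{\sin D_\theta(\nu_0)}\Big\}.
\end{align*}
Then there is $t_0>0$ such that, for all $t>t_0$ and $1\le p\le\infty$,
\[
\Wt_p(\mu_t,\nu_t)\le\exp\Big[-\frac{2K\cos D^\infty}{\pi}(t-t_0)\Big]\,
\Wt_p(\mu_{t_0},\nu_{t_0}),\qquad D^\infty=\arcsin\frac{D_\Omega}K.
\]
\end{theorem}

\begin{proof}
By (ii), $K>D_\Omega$ and $\sin D_\theta(\mu_0)>\sin D^\infty$, that is,
$D^\infty<D_\theta(\mu_0)<\pi-D^\infty$. Pick
$\gamma_0\in(D_\theta(\mu_0),\pi-D^\infty)$. Since
$\cos\gamma(t)\to\cos D^\infty>0$, there is $t_0>0$ with
$\cos\gamma\ge\frac2\pi\cos D^\infty$ on $[t_0,\infty)$. Now apply \eqref{main}
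with $s=t_0$.
\end{proof}

\begin{remark}
(i) The proof works with any number less than $1$ in place of $2/\pi$. The full
rate $K\cos D^\infty$ holds up to a constant. Indeed, using $\gamma$ as the
variable of integration,
\[
K\int_0^\infty\big(\cos D^\infty-\cos\gamma(r)\big)\,dr
=\int_{D^\infty}^{\gamma_0}\tan\frac{\gamma+D^\infty}2\,d\gamma
=2\log\frac{\cos D^\infty}{\cos\frac{\gamma_0+D^\infty}2},
\]
so \eqref{main} implies
\[
\Wt_p(\mu_t,\nu_t)\le\frac{\cos^2D^\infty}{\cos^2\frac{\gamma_0+D^\infty}2}\,
e^{-Kt\cos D^\infty}\,\Wt_p(\mu_0,\nu_0),\qquad t\ge0.
\]

\noindent(ii) No larger rate is valid for all $g$ with a given $D_\Omega>0$.
Two masses $1/2$ at $(\pi\pm\gamma(t)/2,\pm D_\Omega/2)$ form a solution
$\mu_t$. Replacing $\gamma(t)$ by $D^\infty$ gives a stationary solution $\nu$.
Then $\Wt_p(\mu_t,\nu)=(\gamma(t)-D^\infty)/2$, which decays at exactly the
rate $K\cos D^\infty$.

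\smallskip
\noindent(iii) In this example $D_\theta(\mu_t)=\gamma(t)>D^\infty$ for all
$t$. So the diameter need not reach $D^\infty$ in finite time, although this is
asserted for the particle model in \cite[Lemma 2.1]{CCHKK}. Our proof of Theorem
\ref{thm} uses only the convergence $\gamma(t)\to D^\infty$.
\end{remark}

\end{document}
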